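\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Cech}{\check{\mathrm{C}}}
\newcommand{\comp}{\mathfrak{comp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\vop}{^{\mathrm{vop}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
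\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\ZZ}{\mathfrak{Z}}

\title{The Drinfeld centre of the Gray tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Drinfeld centre of the $\infty$-category of $(\infty,\omega)$-categories under the lax Gray tensor product. The centre is a full subcategory, and its objects are exactly the $(\infty,\omega)$-categories in which every odd-dimensional cell has both adjoints. These are also exactly the domains on which lax and oplax transformations can be naturally identified. It follows that the Gray tensor product is braided ($\EE_2$-monoidal) on this subcategory. We prove that it is not symmetric there.
\end{abstract}

\maketitle

\section{Introduction}

The lax Gray tensor product is the monoidal structure whose two internal homs have lax and oplax natural transformations as their 1-cells. Gray defined it for strict 2-categories \cite{Gray}. Homotopy coherent versions were built by Verity for complicial sets \cite{Verity} and by Maehara for 2-quasi-categories \cite{Maehara}, and it is now available for $(\infty,n)$-categories for every $n\le\omega$ \cite{CM,Campion:Gray,Loubaton:theory}. In the homotopy theory of higher categories it plays the part that the product of spaces plays in topology \cite{Masuda,Heine}.

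Unlike the product of spaces, it is not commutative. Dualities relate $A\otimes B$ to $B\co\otimes A\co$, but in general nothing relates it to $B\otimes A$. This is why lax notions come in left- and right-handed pairs, and why enrichment over the Gray tensor product cannot be iterated in the usual way. The commutativity that remains in a monoidal $\infty$-category is measured by its \emph{Drinfeld centre}, whose objects are objects $A$ equipped with coherent equivalences $A\otimes X\simeq X\otimes A$ for all $X$. We compute this centre.

\begin{theorem*}
The forgetful functor from the Drinfeld centre of $(\Cat_\omega,\otimes)$ to $\Cat_\omega$ is fully faithful. An $(\infty,\omega)$-category lies in its image if and only if each of its odd-dimensional cells has both a left and a right adjoint.
\end{theorem*}

One may read this as a directed form of the Koszul sign rule. The Gray tensor product lifts the tensor product of chain complexes, whose symmetry is $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$. A directed cell has no negative, and the theorem says that adjoints are precisely what is needed in place of one. No condition is imposed on the even-dimensional cells. For example, every $(\infty,2)$-category with adjoints is central, and so is the double delooping of every braided monoidal $(\infty,1)$-category.

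A Drinfeld centre is always $\EE_2$-monoidal, so the Gray tensor product is braided on the $(\infty,\omega)$-categories just described. We show that the square of the braiding is non-trivial, and indeed that no symmetry exists on this subcategory. For finite $n$ we prove that the centre of $\Cat_n$ is again a full subcategory and that adjoints in odd dimensions below $n$ suffice for centrality. We do not prove a converse for finite $n$.

The closest earlier result we know is Masuda's theorem that the directed circle is ``half-central'' for the Gray smash product of pointed $(\infty,\omega)$-categories, so that the directed 2-sphere is central \cite{Masuda}. It underlies his tensor product of categorical spectra. The expectation that adjoints should improve the commutativity of $\otimes$, and the use of a cosimplicial resolution to dispose of coherence data, are also found there. For $(\infty,2)$-categories, the mate correspondence between lax and oplax transformations is due to Gaitsgory and Rozenblyum \cite[Chapter 12]{GR}; see also \cite{HHLN,AGH}. Adjoints in categories of lax transformations are studied in \cite[\S 7]{JFS}, \cite{Haugseng} and \cite{Masuda}, and our one pasting calculation is of the same kind as theirs. Our main tool is the theory of companions in double $\infty$-categories, developed by Gaitsgory--Rozenblyum, Loubaton and Ruit \cite{GR,Loubaton:effectivity,Ruit,LR}.

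Section~\ref{background} collects the results we quote. In Section~\ref{full} we show that the centre is a full subcategory and that centrality can be tested against the simplices $[p]$. Section~\ref{mates} constructs a mate correspondence in each dimension. The two halves of the description of the centre are proved in Sections~\ref{sufficient} and~\ref{necessary}, and Section~\ref{consequences} treats the braiding and the case of finite $n$. The pasting calculation is in Appendix~\ref{pasting}.

\section{Background}\label{background}

\subsection{Higher categories}
For $n\le\omega$, let $\Cat_n$ be the $\infty$-category of $(\infty,n)$-categories. Here $\Cat_\omega$ is the limit along the core functors $A\mapsto A^{(n)}$, and we call its objects \emph{$\omega$-categories}. The inclusion $\Cat_n\subset\Cat_\omega$ preserves colimits and has a left adjoint $\tau_n$. Every $\omega$-category is the colimit of its cores. We write $\G_j$ for the $j$-globe and $\Theta$ for Joyal's category of globular sums. \emph{Composites of cells are written in diagrammatic order.}

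An $\omega$-category is a complete category enriched in $\Cat_\omega$, so a product-preserving functor may be applied to its homs \cite{GH}. For $Y\in\Cat_\omega$, let $[q](Y)$ have objects $0,\dots,q$, with hom $Y^{i'-i}$ from $i$ to $i'\ge i$ and all other homs empty. The suspension $\Sigma Y=[1](Y)$ is fully faithful and cocontinuous as a functor to bipointed $\omega$-categories. We use two standard forms of density.
\begin{itemize}
\item[(C1)] Every $A$ is the colimit of the canonical diagram of maps $[q](\theta)\to A$ with $([q],\theta)\in\Delta\times\Theta$.
\item[(C2)] For finite $k$, $\Cat_k$ is reflective in the presheaf $\infty$-category $\PSh(\Delta^k)$. The reflector sends $([p_1],\dots,[p_k])$ to $[p_1]([p_2](\cdots[p_k]))$.
\end{itemize}

For a set $J$ of positive integers, $D_J$ is the duality reversing the cells whose dimension is in $J$. We put $D_j=D_{\{j\}}$. We write $A\co$ for the dual in all even dimensions and $A^\circ$ for the dual in all dimensions.

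A $j$-cell with $j\ge1$ is a 1-cell in an iterated hom. It is a \emph{left} or \emph{right adjoint} if it is so in the 2-core of that iterated hom. Each of $D_j$ and $D_{j+1}$ exchanges left and right adjoint $j$-cells, and the other $D_i$ preserve them.

\begin{definition}
An $\omega$-category \emph{has odd adjoints} if, for every odd $j$, each of its $j$-cells has both a left and a right adjoint.
\end{definition}

Let $E$ be an $\omega$-category over $[1]$. Its fibres $E_0$ and $E_1$ depend cocontinuously on $E$, since the fibre functors have right adjoints given by adjoining a terminal or an initial object. Let $\overline E$ be obtained by collapsing each fibre to a point. This is a suspension, and it is cocontinuous in $E$ as a bipointed object. When both fibres are $[1]$, we call the hom from the first object of $E_0$ to the last object of $E_1$ the \emph{corner} of $E$.

\begin{lemma}\label{corner}
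If both fibres of $E$ are $[1]$, then $E\to\overline E$ induces an equivalence from the corner of $E$ to $\overline E(0,1)$.
\end{lemma}
\begin{proof}
By \cite[\S 8]{Hinich}, $\omega$-categories over $[1]$ with given fibres are equivalent to bimodules. Thus $E$ amounts to its hom functor $M\colon[1]\op\times[1]\to\Cat_\omega$, and a map $E\to\Sigma Y$ over $[1]$ amounts to a cocone from $M$ to $Y$. Hence $\overline E(0,1)$ is the colimit of $M$, which is its value at the terminal object.
\end{proof}

\subsection{The Gray tensor product}
The Gray tensor product $\otimes$ is a biclosed monoidal structure on $\Cat_\omega$ with unit $[0]$. It has the following properties \cite{Campion:pasting,Campion:Gray,Loubaton:theory,Loubaton:effectivity,Masuda}.
\begin{itemize}
\item[(G1)] On strong Steiner complexes, which include the objects of $\Theta$, it is given by the tensor product of chain complexes \cite{Steiner}, with $d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy$. The pushout-product of $\partial\G_p\to\G_p$ and $\partial\G_q\to\G_q$ is a pushout of $\partial\G_{p+q}\to\G_{p+q}$. We have $\Cat_p\otimes\Cat_q\subset\Cat_{p+q}$, and $\otimes$ descends along $\tau_n$ to $\Cat_n$.
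\item[(G2)] There are natural equivalences $(A\otimes B)\co\simeq B\co\otimes A\co$ and $(A\otimes B)^\circ\simeq A^\circ\otimes B^\circ$.
\item[(G3)] Collapsing each $Y\otimes\{i\}$ in $Y\otimes[q]$ to a point gives $[q](Y)$, naturally in $Y$ and $[q]$.
\end{itemize}
Applying $(-)\co$ to (G3) gives its left-handed form.
\begin{itemize}
\item[(G4)] Collapsing each $\{i\}\otimes Y$ in $[q]\otimes Y$ to a point gives $[q](Y^\circ)$, naturally in $Y$ and $[q]$.
\end{itemize}
Since the unit is terminal, there is a natural projection $A\otimes B\to A\times B$. In particular, if $E$ lies over $[1]$ then so does $X\otimes E$. We have natural equivalences
\begin{equation}\label{fibres}
(X\otimes E)_i\simeq X\otimes E_i,\qquad
\overline{X\otimes E}\simeq\overline{X\otimes\overline E},\qquad
\overline{X\otimes\Sigma Y}\simeq\Sigma(X\otimes Y).
\end{equation}
The first reduces by cocontinuity to $X,E\in\Theta$, where it is clear from (G1). The second follows from the first, and the third from (G3) and associativity.

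\subsection{Companions and conjoints}
By a \emph{double category} we mean a bisimplicial space $\DD_{p,q}$ which is a complete Segal space in each variable. We call $p$ the horizontal and $q$ the vertical direction, and write $\DD\vop$ for the result of reversing the vertical one.

An $\omega$-category $\X$ has a double category of squares $\Sq(\X)_{p,q}=\Map([p]\otimes[q],\X)$, which depends only on $\X^{(2)}$. By (G1), a square with top $f$, bottom $f'$, left side $u$ and right side $v$ is a 2-cell
\begin{equation}\label{square}
uf'\Rightarrow fv.
\end{equation}
If $\C$ is an $(\infty,1)$-category, then $\Sq(\C)_{p,q}=\Map([p]\times[q],\C)$.

Put $\comp=\Sq([1])$. A horizontal arrow of $\DD$ \emph{has a companion} if it extends to a map $\comp\to\DD$, and it \emph{has a conjoint} if it has a companion in $\DD\vop$. These agree with the usual notions defined by two binding squares \cite{Ruit}. We need three facts.
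\begin{itemize}
\item[(D1)] For an $(\infty,1)$-category $\C$, the restrictions from $\Map(\Sq(\C),\DD)$ to $\Map(\C,\DD_{0,\bullet})$ and to $\Map(\C,\DD_{\bullet,0})$ are monomorphisms \cite[Theorem A]{LR}.
\item[(D2)] Every horizontal arrow $f$ of $\Sq(\X)$ has a companion. A vertical arrow $g$ is a conjoint of $f$ if and only if $f\dashv g$ in $\X$. Indeed, by \eqref{square} the binding squares of a conjoint are a unit $\id\Rightarrow fg$ and a counit $gf\Rightarrow\id$.
\end{itemize}
For a functor from an $(\infty,1)$-category $\C$ to an $(\infty,2)$-category $\X$, put
\[
\Cech(\C\to\X)_{p,q}=\Map([p]\otimes[q],\X)\times_{\Map([p],\X)^{q+1}}\Map([p],\C)^{q+1}.
\]
These are the grids in $\X$ whose rows come from $\C$. Let $V(\DD)$ be the $(\infty,2)$-category of vertical arrows of $\DD$ and squares with degenerate top and bottom, so that $V(\Sq(\X))=\X^{(2)}$. The third fact is Loubaton's effectivity theorem \cite{Loubaton:effectivity}, which proves a conjecture of \cite[Chapter 10]{GR}.
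\begin{itemize}
\item[(D3)] Suppose that every horizontal arrow of $\DD$ has a companion. Then there is a functor $\DD_{\bullet,0}\to V(\DD)$ which is the identity on objects and sends each arrow to its companion, and there is an equivalence $\DD\simeq\Cech(\DD_{\bullet,0}\to V(\DD))$. Both are natural in $\DD$.
\end{itemize}

\subsection{The Drinfeld centre}
The \emph{Drinfeld centre} $\ZZ(\C)$ of a presentably monoidal $\infty$-category $\C$ is the $\infty$-category of cocontinuous $(\C,\C)$-bimodule endofunctors of $\C$. It is presentably $\EE_2$-monoidal, and the forgetful functor $\ZZ(\C)\to\C$ is monoidal and cocontinuous \cite[\S 5.3.1]{HA}, \cite[\S 5]{BFN}. The bar resolution gives
\begin{equation}\label{hochschild}
\ZZ(\C)\simeq\lim_{[k]\in\Delta}\Fun^{\mathrm L}(\C^k,\C),
\end{equation}
where $\Fun^{\mathrm L}$ denotes functors that are cocontinuous in each variable. The outer cofaces tensor with a new variable on the left or on the right, and the inner cofaces multiply two adjacent variables. The codegeneracies insert the unit. The forgetful functor is the projection to the term $k=0$.

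\section{The centre is a full subcategory}\label{full}

In this section we fix $1\le n\le\omega$ and work in $(\Cat_n,\otimes)$. Call $A$ \emph{central} if the functors $A\otimes-$ and $-\otimes A$ are equivalent. No coherence is required in this definition.

\begin{theorem}\label{centre}
The forgetful functor $\ZZ(\Cat_n)\to\Cat_n$ is fully faithful, and its image consists of the central objects. An object $A$ is central if and only if the cosimplicial objects $A\otimes[\bullet]$ and $[\bullet]\otimes A$ are equivalent.
\end{theorem}

We prove this in \S\ref{coherence}, after computing the natural transformations between functors of the form $A\otimes-$.

\subsection{Natural transformations between tensoring functors}

\begin{lemma}\label{simplices}
For $A,B\in\Cat_n$, evaluation at $[0]$ is an equivalence
\[
e\colon N=\Nat(A\otimes[\bullet],B\otimes[\bullet])\to\Map(A,B).
\]
\end{lemma}
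\begin{proof}
The map $e$ has a section $s$ given by $f\mapsto f\otimes[\bullet]$. We must show that $se\simeq\id$.

Let $N'$ be the space of maps of bicosimplicial objects $A\otimes[p]\otimes[q]\to B\otimes([p]\times[q])$. Let $r_1,r_2\colon N'\to N$ be the restrictions to $q=0$ and to $p=0$ respectively. For each $Z$, the bisimplicial space $\Map(A\otimes[p]\otimes[q],Z)$ is a double category. Also $\Map(B\otimes([p]\times[q]),Z)$ is $\Sq$ of the $(\infty,1)$-category $\Map(B\otimes[\bullet],Z)$. By the Yoneda lemma, $N'$ is the space of maps from the latter double category to the former that are natural in $Z$. Hence $r_2$ is a limit of monomorphisms by (D1), and so is a monomorphism.

Define $h\colon N\to N'$ by sending $\phi$ to the composite
\[
A\otimes[p]\otimes[q]\xrightarrow{\ \phi_{[p]}\otimes[q]\ }B\otimes[p]\otimes[q]\longrightarrow B\otimes([p]\times[q]).
\]
Then $r_1h\simeq\id$ and $r_2h\simeq se$. Thus $r_2hse\simeq sese\simeq r_2h$, and so $hse\simeq h$. Applying $r_1$ gives $se\simeq\id$.
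\end{proof}

For finite $k\le n$, let $\Gamma\colon\PSh(\Delta^k)\to\Cat_k$ be the cocontinuous functor sending $([p_1],\dots,[p_k])$ to the grid $[p_1]\otimes\dots\otimes[p_k]$. The next lemma is a weak form of the folding construction of Keidar and Neuhauser \cite{KN}.

\begin{lemma}\label{fold}
The functor $\Gamma$ has a section.
\end{lemma}
\begin{proof}
We define functors $U_k\colon\Delta^k\to\PSh(\Delta^k)$ recursively, with $U_0$ the point. Write $U=U_{k-1}([p_2],\dots,[p_k])$ and let $\times$ denote the external product of presheaves. Define $U_k([p_1],\dots,[p_k])$ to be the pushout of
\[
U\times\Delta[p_1]\longleftarrow U\times\ob[p_1]\longrightarrow *\times\ob[p_1].
\]
By (G3) and induction, $\Gamma U_k$ is the functor described in (C2). So if we extend $U_k$ cocontinuously, then $\Gamma U_k$ is the reflector onto $\Cat_k$. The restriction of $U_k$ to $\Cat_k\subset\PSh(\Delta^k)$ is therefore a section of $\Gamma$.
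\end{proof}

\begin{proposition}\label{rigid}
Let $A,B\in\Cat_n$ and $k\le n$. Regard $A\otimes-$ and $B\otimes-$ as functors $\Cat_k\to\Cat_n$. Then evaluation at $[0]$ is an equivalence $\Nat(A\otimes-,B\otimes-)\to\Map(A,B)$.
\end{proposition}
\begin{proof}
Suppose first that $k$ is finite. Apply Lemma~\ref{simplices} to one variable at a time, starting with the last. This shows that evaluation identifies $\Nat(A\otimes\Gamma,B\otimes\Gamma)$ with $\Map(A,B)$. By Lemma~\ref{fold}, restriction along $\Gamma$ has a left inverse. So the evaluation map in the statement has a left inverse. It also has the section $f\mapsto f\otimes-$, and hence it is an equivalence.

For $k=\omega$, the space of natural transformations is the limit of the corresponding spaces for finite $k$, because both functors are cocontinuous.
\end{proof}

\subsection{Coherence is automatic}\label{coherence}

\begin{proof}[Proof of Theorem~\ref{centre}]
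Let $\mathcal Z^k\subset\Fun^{\mathrm L}(\Cat_n^k,\Cat_n)$ be the full subcategory of functors equivalent to
\[
(X_1,\dots,X_k)\mapsto A\otimes X_1\otimes\dots\otimes X_k
\]
for some central $A$. These subcategories are preserved by the cosimplicial structure maps in \eqref{hochschild}. Centrality of $A$ is needed here only for the coface that tensors on the left.

Applying Proposition~\ref{rigid} to one variable at a time shows that evaluation at $([0],\dots,[0])$ is an equivalence $\mathcal Z^k\to\mathcal Z^0$. This evaluation is the total codegeneracy. Hence all structure maps of $\mathcal Z^\bullet$ are equivalences, and $\lim\mathcal Z^\bullet\simeq\mathcal Z^0$.

Now consider any object of $\ZZ(\Cat_n)$. Its underlying object $A$ has equivalent images under the two cofaces, so $A$ is central. Its $k$-th component is the image of $A$ under an iterated coface, so it lies in $\mathcal Z^k$. Therefore $\ZZ(\Cat_n)=\lim\mathcal Z^\bullet\simeq\mathcal Z^0$, which proves the first assertion.

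For the second, suppose that $A\otimes[\bullet]\simeq[\bullet]\otimes A$, and let $k\le n$ be finite. Moving $A$ past one factor at a time gives $A\otimes\Gamma\simeq\Gamma\otimes A$ on $\Delta^k$, and hence on $\PSh(\Delta^k)$. By Lemma~\ref{fold} we obtain an equivalence $A\otimes-\simeq-\otimes A$ on $\Cat_k$. If $n$ is finite, we take $k=n$ and are done.

If $n=\omega$, consider the space of such equivalences on $\Cat_k$ together with an identification of their value at $[0]$ with $\id_A$. It is non-empty, since we may compose with an automorphism of $A$. By Proposition~\ref{rigid} it is then contractible. The limit of these spaces over $k$ is therefore non-empty, and so $A$ is central. The converse is trivial.
\end{proof}

\section{Mates in every dimension}\label{mates}

From now on $\otimes$ is the Gray tensor product on $\Cat_\omega$. Let $\Pi(A,Z)$ be the $(\infty,1)$-category with
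\[
\Pi(A,Z)_p=\Map([p]\otimes A,Z).
\]
We call its morphisms \emph{transformations}. The functor $\Pi$ preserves limits in $Z$ and takes colimits in $A$ to limits.

\subsection{The idea in low dimensions}\label{idea}
A transformation $n\colon F\to G$ has components $n_x\colon Fx\to Gx$. For a 1-cell $f\colon x\to y$ it has a 2-cell $c_f\colon Ff\,n_y\Rightarrow n_x\,Gf$. Suppress $F$, $G$ and the subscripts on $n$, and write ``$;$'' for vertical composition. Then for a 2-cell $\sigma\colon f\Rightarrow f'$ there is a 3-cell
\[
c_\sigma\colon(\sigma n);c_{f'}\Rrightarrow c_f;(n\sigma),
\]
and so on. Each of these cells points from the $F$-side to the $G$-side.

A map $A\otimes[1]\to Z$ consists of similar data, except that the cells attached to odd-dimensional cells of $A$ point the other way. If each $c_f$ has a right adjoint $d_f$, we may replace $c_f$ by $d_f$ and $c_\sigma$ by its mate $d_f;(\sigma n)\Rrightarrow(n\sigma);d_{f'}$. This reverses the cells attached to 1-cells and no others. We now carry out this step coherently and in an arbitrary dimension.

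\subsection{Transformations and homs}
Let $Z\langle Y\rangle$ be the $(\infty,2)$-category obtained by applying $\Pi(Y,-)$ to the homs of $Z$. The map $Y\to[0]$ induces a functor $Z^{(2)}=Z\langle[0]\rangle\to Z\langle Y\rangle$.

\begin{lemma}\label{recursion}
There is an equivalence, natural in $[p]$, $[q]$, $Y$ and $Z$,
\[
\Pi([q](Y),Z)_p\simeq\Cech\bigl(Z^{(1)}\to Z\langle Y\rangle\bigr)_{p,q}.
\]
\end{lemma}
\begin{proof}
Define $H$ by $\Map(X,H)=\Map(X\otimes Y^\circ,Z)$, and let $Z\to H$ be induced by $Y^\circ\to[0]$. Tensoring the pushout (G4) on the left with $[p]$ gives
\[
\Map([p]\otimes[q](Y),Z)\simeq\Cech\bigl(Z^{(1)}\to H^{(2)}\bigr)_{p,q}.
\]
The right side is unchanged if $H^{(2)}$ is replaced by its full subcategory on the image of $Z$. It remains to identify this subcategory with $Z\langle Y\rangle$.

The subcategory is the completion of the 2-fold Segal space whose $(k,m)$-th term is the space of maps $[k]([m])\to H$ with objects lifted to $Z$. This term is corepresented by $[k]([m])\otimes Y^\circ$ with each $\{i\}\otimes Y^\circ$ collapsed. By (G4), that is $[k]\otimes[m]^\circ\otimes Y^\circ$ with each $\{i\}\otimes[m]^\circ\otimes Y^\circ$ collapsed. By (G4) and (G2), it is naturally equivalent to $[k]([m]\otimes Y)$. Finally, $\Map([k]([m]\otimes Y),Z)$ is the 2-fold Segal space defining $Z\langle Y\rangle$.
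\end{proof}

Take $p=q=1$ and $Y=A(x,y)$, and restrict along the canonical map $\Sigma Y\to A$. We see that a transformation $n\colon F\to G$ on $A$ induces a morphism
\[
c\colon(f\mapsto Ff\,n_y)\longrightarrow(f\mapsto n_x\,Gf)\qquad\text{in }\Pi\bigl(A(x,y),Z(Fx,Gy)\bigr).
\]
We call these the \emph{hom-transformations} of $n$.

\begin{definition}
A transformation is \emph{$0$-adjointable} if all of its components are left adjoints. It is \emph{$(j+1)$-adjointable} if all of its hom-transformations are $j$-adjointable.
\end{definition}

\begin{lemma}\label{adjointable}
Let $j\ge0$.
\begin{itemize}
\item[(i)] The $j$-adjointable transformations form a wide subcategory $\Pi_j(A,Z)$ of $\Pi(A,Z)$. It is functorial in $A$ and $Z$ and preserves products in $Z$.
\item[(ii)] A transformation is $j$-adjointable if and only if its restriction along every $\G_j\to A$ is.
\item[(iii)] Let $Z\langle Y\rangle_j$ be obtained by applying $\Pi_j(Y,-)$ to the homs of $Z$. Then Lemma~\ref{recursion} restricts to an equivalence
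\[
\Pi_{j+1}([q](Y),Z)_p\simeq\Cech\bigl(Z^{(1)}\to Z\langle Y\rangle_j\bigr)_{p,q}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are clear for $j=0$. Assume them for $j$, so that $Z\langle Y\rangle_j$ is defined. A transformation on $A$ is $(j+1)$-adjointable precisely when, for every map $\Sigma Y\to A$, the 2-cell of the associated square in $Z\langle Y\rangle$ lies in $Z\langle Y\rangle_j$. By (ii) it suffices to take $Y=\G_j$. Composition of transformations corresponds to horizontal pasting of these squares. This gives (i) and (ii) for $j+1$.

For (iii), a grid in $Z\langle Y\rangle$ lies in $Z\langle Y\rangle_j$ exactly when each of its elementary squares does. This certainly holds if the corresponding transformations are $(j+1)$-adjointable. Conversely, a map $\Sigma Y'\to[q](Y)$ with $Y'$ non-empty factors as the diagonal $\Sigma Y'\to[r](Y')$, followed by a map that is the suspension of some $Y'\to Y$ on each edge. The associated square is thus a vertical pasting of restrictions of the given squares, and so it lies in $Z\langle Y'\rangle_j$.
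\end{proof}

\subsection{The mate correspondence}

\begin{theorem}\label{mate}
For every $j\ge0$ there is an equivalence
\[
\Pi_j(A,Z)\simeq\Pi_j(D_{j+1}A,D_{j+1}Z),
\]
natural in $A$ and $Z$.
\end{theorem}

The base case rests on the 2-categorical mate correspondence of \cite[Chapter 12]{GR}. We recall its proof in order to exhibit its naturality. For an $(\infty,2)$-category $\X$, let $\X^L\subset\X^{(1)}$ be the wide subcategory of left adjoints, and put $\Sq^L(\X)=\Cech(\X^L\to\X)$.

\begin{lemma}\label{two-mate}
There is an equivalence $\Sq^L(\X)\vop\simeq\Sq^L(D_1\X)$, natural in $\X$.
\end{lemma}
\begin{proof}
By (D2), every horizontal arrow $f$ of $\Sq^L(\X)\vop$ has a companion, namely its right adjoint $f^R$. The vertical $(\infty,2)$-category is $D_1\X$. By (D3) we obtain a natural equivalence $\Sq^L(\X)\vop\simeq\Cech(g\colon\X^L\to D_1\X)$, where $g$ is the identity on objects and $g(f)=f^R$.

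By (D1) and (D2), the space of maps $\comp\to\Sq(\X)\vop$ is identified through its horizontal arrow with the space of left adjoints in $\X$. Through its vertical arrow, it is identified with the space of right adjoints. Hence $g$ is an equivalence onto the subcategory $(D_1\X)^L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mate}]
By (C1) and Lemma~\ref{adjointable}(ii), each side is the limit of its values on the objects $[q](\theta)$ over $A$. So it suffices to treat $A=[q](\theta)$, naturally in $[q]$, $\theta$ and $Z$. We use induction on $j$.

For $j=0$, Lemma~\ref{recursion} gives
\[
\Pi_0([q](\theta),Z)_p\simeq
\Sq^L(Z\langle\theta\rangle)_{p,q}\times_{(\Sq^L(Z\langle\theta\rangle)_{p,0})^{q+1}}\bigl(\Sq^L(Z^{(2)})_{p,0}\bigr)^{q+1}.
\]
We have $D_1([q](\theta))=[q]\op(\theta)$ and $(D_1Z)\langle\theta\rangle=D_1(Z\langle\theta\rangle)$. So the claim follows by applying Lemma~\ref{two-mate} to the functor $Z^{(2)}\to Z\langle\theta\rangle$.

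Now assume the theorem for $j$. The duality $D_{j+2}$ fixes 1-cores and acts on homs by $D_{j+1}$. In particular $D_{j+2}([q](\theta))=[q](D_{j+1}\theta)$. The inductive hypothesis is an equivalence of product-preserving functors
\[
\Pi_j(\theta,-)\simeq\Pi_j(D_{j+1}\theta,D_{j+1}-),
\]
natural in $\theta$. Applying it to homs gives a natural equivalence
\[
Z\langle\theta\rangle_j\simeq(D_{j+2}Z)\langle D_{j+1}\theta\rangle_j.
\]
This is compatible with the functors from $Z^{(1)}$. Indeed, those are induced by natural transformations out of the core functor $\Map([0],-)$, and by the Yoneda lemma the space of such transformations is the core of $\Pi_j(\theta,[0])=[0]$. The claim for $j+1$ now follows from Lemma~\ref{adjointable}(iii).
\end{proof}

\section{Odd adjoints imply centrality}\label{sufficient}

In this section we prove the first half of the main theorem.

\begin{theorem}\label{if}
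Every $\omega$-category with odd adjoints is central.
\end{theorem}

For a set $J$ of positive integers, define the twisted cylinder
\[
\Cyl^q_J(A)=D_J([q]\otimes D_JA).
\]
Let $\mathrm{ev}$ be the set of all even positive integers. Then $\Cyl^q_\varnothing(A)=[q]\otimes A$, and $\Cyl^q_{\mathrm{ev}}(A)\simeq A\otimes[q]$ by (G2). We pass from one to the other one dimension at a time.

\begin{lemma}\label{automatic}
Let $j\ge1$. If every $j$-cell of $A$ is a left adjoint, then $\Pi_j(A,Z)=\Pi(A,Z)$ for all $Z$.
\end{lemma}
\begin{proof}
For $j=1$, we must show that $c_a$ is a left adjoint whenever the 1-cell $a$ is. This is done in Appendix~\ref{pasting}. For $j>1$, apply the inductive hypothesis to the hom-transformations.
\end{proof}

\begin{proposition}\label{flip}
Let $j\ge1$, and suppose that every $j$-cell of $A$ has both adjoints. If $J'$ is obtained from $J$ by adding or removing $j+1$, then the cosimplicial objects $\Cyl^\bullet_J(A)$ and $\Cyl^\bullet_{J'}(A)$ are equivalent.
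\end{proposition}
\begin{proof}
The hypothesis on $A$ is invariant under dualities. Replacing $A$ by $D_JA$, we may therefore assume that $J=\varnothing$. Lemma~\ref{automatic} applies to both $A$ and $D_{j+1}A$. So Theorem~\ref{mate} gives
\[
\Pi(A,Z)\simeq\Pi(D_{j+1}A,D_{j+1}Z),
\]
naturally in $Z$. The two sides are corepresented by $\Cyl^\bullet_\varnothing(A)$ and $\Cyl^\bullet_{\{j+1\}}(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{if}]
Let $A$ have odd adjoints. Then so does each core $A^{(2m)}$, since an adjunction between $j$-cells involves no non-invertible cells above dimension $j+1$. By Theorem~\ref{centre}, the central objects are the image of a fully faithful cocontinuous functor, so they are closed under colimits. We may thus assume that $A\in\Cat_{2m}$.

Then $[q]\otimes A\co\in\Cat_{2m+1}$, and so $\Cyl^\bullet_{\mathrm{ev}}(A)\simeq\Cyl^\bullet_{\{2,4,\dots,2m\}}(A)$. Applying Proposition~\ref{flip} for $j=1,3,\dots,2m-1$ gives $[\bullet]\otimes A\simeq A\otimes[\bullet]$. Hence $A$ is central by Theorem~\ref{centre}.
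\end{proof}

\section{Centrality implies odd adjoints}\label{necessary}

We now prove the converse.

\begin{theorem}\label{only if}
Every central $\omega$-category has odd adjoints.
\end{theorem}

Fix an odd number $j$. For $0\le i\le j$, put $J_i=\{j+1-i,\ j+3-i,\ \dots\}$. For $Y,Z\in\Cat_\omega$, define a double category by
\[
\DD^i(Y,Z)_{p,q}=\Map\bigl([p]\otimes\Cyl^q_{J_i}(Y),Z\bigr).
\]
Its horizontal arrows are the transformations on $Y$. Let $T_i(Y)$ be the colimit of the bicosimplicial object $[p]\otimes\Cyl^q_{J_i}(Y)$ weighted by $\comp$. Then
\[
\Map(T_i(Y),Z)\simeq\Map(\comp,\DD^i(Y,Z)).
\]
The horizontal arrow of $\comp$ gives a natural map $t\colon[1]\otimes Y\to T_i(Y)$. A transformation has a companion in $\DD^i(Y,Z)$ exactly when it extends along $t$.

\begin{lemma}\label{universal}
There is a non-invertible $(j+1)$-cell $\gamma$ of $[1]\otimes\G_j$ whose image under $t$ is a left adjoint in $T_0(\G_j)$.
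\end{lemma}
\begin{proof}
First let $i<j$, so that $1\notin J_i$. Then $\DD^i([0],Z)=\Sq(Z)$. By (D1) and (D2), the map $t\colon[1]\to T_i([0])$ is an equivalence.

We also have $D_{J_i}\Sigma\simeq\Sigma D_{J_{i+1}}$ as functors to bipointed objects. By \eqref{fibres}, the $\omega$-category $[p]\otimes\Cyl^q_{J_i}(\Sigma Y)$ therefore lies over $[1]$ with both fibres equal to $[p]\otimes[q]$. Collapsing its fibres gives $\Sigma\bigl([p]\otimes\Cyl^q_{J_{i+1}}(Y)\bigr)$. These identifications are natural in $[p]$ and $[q]$.

Fibres and collapse commute with colimits. So both fibres of $T_i(\Sigma Y)$ are $T_i([0])\simeq[1]$, and $\overline{T_i(\Sigma Y)}\simeq\Sigma T_{i+1}(Y)$. The map $t\colon[1]\otimes\Sigma Y\to T_i(\Sigma Y)$ is an equivalence on fibres. By Lemma~\ref{corner}, the map it induces on corners is $t\colon[1]\otimes Y\to T_{i+1}(Y)$.

Since $\G_j=\Sigma^j[0]$, we can take corners $j$ times. We find that $t\colon[1]\otimes\G_j\to T_0(\G_j)$ induces, on a certain $j$-fold iterated hom, the map $t\colon[1]\to T_j([0])$. Let $\gamma$ be the non-identity arrow of this copy of $[1]$.

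Finally $1\in J_j$, so $\Cyl^q_{J_j}([0])=[q]\op$ and $\DD^j([0],Z)=\Sq(Z)\vop$. Thus $t(\gamma)$ has a conjoint in $\Sq(T_j([0]))$, and it is a left adjoint by (D2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{only if}]
We show by induction on the odd number $j$ that, in every central $\omega$-category $A$, each $j$-cell has both adjoints.

By the inductive hypothesis, Proposition~\ref{flip} applies to $A$ in dimensions $1,3,\dots,j-2$. Together with centrality, this gives
\[
\Cyl^\bullet_{J_0}(A)\simeq\Cyl^\bullet_{\mathrm{ev}}(A)\simeq A\otimes[\bullet]\simeq[\bullet]\otimes A.
\]
Hence $\DD^0(A,Z)_{p,q}\simeq\Map([p]\otimes[q]\otimes A,Z)$. This is the double category of squares in an internal hom from $A$ to $Z$. By (D2), every horizontal arrow of $\DD^0(A,Z)$ has a companion.

We apply this to the collapse map $[1]\otimes A\to\Sigma(A^\circ)$ of (G4), which therefore extends to $T_0(A)$. Let $a\colon\G_j\to A$ be a $j$-cell. By naturality, the composite
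\[
[1]\otimes\G_j\longrightarrow\Sigma(\G_j^\circ)\xrightarrow{\ \Sigma(a^\circ)\ }\Sigma(A^\circ)
\]
factors through $T_0(\G_j)$. By Lemma~\ref{universal}, it sends $\gamma$ to a left adjoint.

The chain complex of $[1]\otimes\G_j$ has a single generator in degree $j+1$, and the top-dimensional chain of $\gamma$ is a positive multiple of it. The first map above sends this generator to the top cell of $\Sigma(\G_j^\circ)\cong\G_{j+1}$. Hence the image of $\gamma$ in $\Sigma(A^\circ)$ is the cell $\Sigma(a^\circ)$. So $a^\circ$ is a left adjoint in $A^\circ$. The duality $(-)^\circ$ reverses both $j$-cells and $(j+1)$-cells, so $a$ is a left adjoint in $A$.

By (G2), $A\co$ is also central, so its $j$-cells are left adjoints too. The duality $(-)\co$ reverses $(j+1)$-cells but not $j$-cells. Therefore every $j$-cell of $A$ is also a right adjoint.
\end{proof}

Theorems~\ref{centre}, \ref{if} and~\ref{only if} together prove the theorem of the introduction.

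\section{Consequences}\label{consequences}

\subsection{The braiding}
Let $\Cat_\omega^{\mathrm{odd}}\subset\Cat_\omega$ be the full subcategory of $\omega$-categories with odd adjoints.

\begin{corollary}\label{braided}
The subcategory $\Cat_\omega^{\mathrm{odd}}$ is closed under colimits and under the Gray tensor product. The restricted monoidal structure extends to a presentably $\EE_2$-monoidal structure.
\end{corollary}
\begin{proof}
The monoidal cocontinuous functor $\ZZ(\Cat_\omega)\to\Cat_\omega$ is an equivalence onto $\Cat_\omega^{\mathrm{odd}}$, and its domain is presentably $\EE_2$-monoidal.
\end{proof}

Write $\Fun^{\mathrm{lax}}$ and $\Fun^{\mathrm{oplax}}$ for the two internal homs.

\begin{corollary}
For an $\omega$-category $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ has odd adjoints;
\item[(ii)] $\Fun^{\mathrm{lax}}(A,Z)\simeq\Fun^{\mathrm{oplax}}(A,Z)$ naturally in $Z$;
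\item[(iii)] the 1-cores of these two $\omega$-categories are equivalent naturally in $Z$.
\end{itemize}
\end{corollary}
\begin{proof}
By adjunction, (ii) says that $A$ is central, and (iii) says that $A\otimes[\bullet]\simeq[\bullet]\otimes A$. Now apply Theorems~\ref{centre}, \ref{if} and~\ref{only if}.
\end{proof}

\subsection{There is no symmetry}
Let $S=\G_2/\partial\G_2$ be the directed 2-sphere. All of its odd-dimensional cells are invertible, so it is central. The two maps $S\to S\otimes S$ induced by the base point give a map $S\vee S\to S\otimes S$. By naturality, any braiding on $S\otimes S$ exchanges the two copies of $S$.

\begin{proposition}\label{infinite order}
Let $\beta$ be an automorphism of $S\otimes S$ that exchanges the two copies of $S$ up to homotopy. Then no positive power of $\beta$ is homotopic to the identity. In particular, the Gray tensor product on $\Cat_\omega^{\mathrm{odd}}$ admits no symmetric, or even $\EE_3$-monoidal, refinement.
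\end{proposition}
\begin{proof}
Double delooping $B^2$ is a fully faithful left adjoint from $\EE_2$-algebras in $\Cat_\omega$ to pointed $\omega$-categories \cite[\S 6.3]{GH}. Let $F$ be the free $\EE_2$-algebra functor. Then $S=B^2F([0])$ and $S\vee S=B^2F(\{a,b\})$.

By (G1), $S\otimes S$ is obtained from $S\vee S$ by attaching one 4-cell, whose 2-dimensional source and target contain $a$ and $b$ once each. Thus $S\otimes S=B^2M$, where $M$ is the pushout of $\EE_2$-algebras
\[
F(\{a,b\})\longleftarrow F(\partial\G_2)\longrightarrow F(\G_2).
\]
Grade $M$ by the numbers of occurrences of $a$ and of $b$. Its parts of weights $(0,0)$, $(1,0)$ and $(0,1)$ are contractible. The part of $F(\{a,b\})$ of weight $(1,1)$ is the space of two labelled points in the plane, which is a circle $S^1$. The new cell has weight $(1,1)$, so the part of $M$ of weight $(1,1)$ is a pushout
\[
H=S^1\sqcup_{\partial\G_2}\G_2
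\]
of $\omega$-categories.

The space of objects of $B^2M$ is contractible, so $\beta$ comes from an $\EE_2$-automorphism of $M$. The space of maps $F(\{a,b\})\to M$ sending the generators to weights $(1,0)$ and $(0,1)$, in a given order, is contractible. Hence $\beta$ restricts canonically to the exchange of $a$ and $b$. It therefore acts on $H$, extending the antipodal map of $S^1$. For the same reason, any homotopy $\beta^{2m}\simeq\id$ restricts to the constant homotopy of $S^1$.

Define the \emph{length} of a 2-cell of $H$ to be its number of occurrences of the attached cell. Let $L$ be the space of 2-cells of length one. These are the non-invertible 2-cells that are not composites of two non-invertible ones, so $\beta$ preserves $L$. Let $x_0$ and $x_1$ be the source and target objects of the attached cell. By the usual filtration of an enriched pushout by word length, the 2-cells of length one in $H(x,y)$ form the space $S^1(x,x_0)\times S^1(x_1,y)$ of whiskerings. Letting $x$ and $y$ vary, we see that $L$ is contractible.

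The map $L\to S^1$ that takes the source object commutes with $\beta$. Choose $l\in L$ and a path from $l$ to $\beta l$. Its image in $S^1$ joins antipodal points, so it makes an odd number $k$ of half-turns. Concatenating its images under $\beta^0,\dots,\beta^{2m-1}$ gives a path from $l$ to $\beta^{2m}l$, lying over a loop of degree $mk$. For $m\ge1$ this degree is non-zero. A homotopy $\beta^{2m}\simeq\id$ would close this path to a loop in $L$ over a loop of the same degree. That is impossible because $L$ is contractible.

In an $\EE_3$-monoidal structure the square of the braiding is homotopic to the identity, so the last assertion follows.
\end{proof}

\subsection{Finite dimensions}

\begin{corollary}
Let $1\le n<\omega$. The Drinfeld centre of $(\Cat_n,\otimes)$ is a full subcategory of $\Cat_n$. It contains every $(\infty,n)$-category whose $j$-cells have both adjoints for all odd $j<n$. For $n\ge4$, its braiding is not a symmetry.
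\end{corollary}
\begin{proof}
The first assertion is part of Theorem~\ref{centre}. Let $A$ be as in the second, and let $J$ be the set of even positive integers not exceeding $n$. Proposition~\ref{flip} gives $[\bullet]\otimes A\simeq\Cyl^\bullet_J(A)$ in $\Cat_\omega$. The dualities $D_J$ and $(-)\co$ agree on $\Cat_n$ and commute with $\tau_n$. Hence
\[
\tau_n([\bullet]\otimes A)\simeq\tau_n\Cyl^\bullet_{\mathrm{ev}}(A)\simeq\tau_n(A\otimes[\bullet]),
\]
and $A$ is central by Theorem~\ref{centre}. The last assertion follows from Proposition~\ref{infinite order}, since $S\otimes S\in\Cat_4$.
\end{proof}

\appendix

\section{Transformations along a left adjoint}\label{pasting}

Here we prove the case $j=1$ of Lemma~\ref{automatic}. Let $n\colon F\to G$ be a transformation on $A$. We use the notation of \S\ref{idea}, so juxtaposition is horizontal composition and ``$;$'' is vertical composition of 2-cells. The cells $c_f$ and $c_\sigma$ are the components and naturality cells of the hom-transformations of $n$.

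Lemma~\ref{recursion} for $q=0,2,3$ shows that the hom-transformations respect identities and composition, associatively. Thus $c_{\id}\simeq\id$ and
\[
c_{fg}\simeq(fc_g);(c_fg),
\]
where the latter is an equivalence of transformations on $A(x,y)\times A(y,z)$. Since each hom-transformation is itself a transformation, $c_{\sigma;\sigma'}$ is the pasting of $c_{\sigma'}$ and $c_\sigma$. Also $c_\sigma$ is invertible when $\sigma$ is an identity. Below, the symbol $\simeq$ between 2-cells stands for these equivalences, for interchange, and for the triangle identities in $A$.

\begin{proposition}
If $a\dashv b$ is an adjunction between 1-cells of $A$, then $c_a\colon an\Rightarrow na$ is a left adjoint.
\end{proposition}
\begin{proof}
Let $\eta\colon\id\Rightarrow ab$ and $\varepsilon\colon ba\Rightarrow\id$ be the unit and counit. Their naturality cells are
\[
c_\eta\colon(\eta n);c_{ab}\Rrightarrow n\eta,
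\qquad
c_\varepsilon\colon\varepsilon n\Rrightarrow c_{ba};(n\varepsilon).
\]
Let $d\colon na\Rightarrow an$ be the mate of $c_b\colon bn\Rightarrow nb$, that is,
\[
d=(\eta na);(ac_ba);(an\varepsilon).
\]
Whiskering $c_\varepsilon$ and $c_\eta$ gives 3-cells
\begin{align*}
u\colon\ &\id_{an}\simeq(\eta an);(a\varepsilon n)\Rrightarrow(\eta an);(ac_{ba});(an\varepsilon)\simeq c_a;d,\\
v\colon\ &d;c_a\simeq(\eta na);(c_{ab}a);(na\varepsilon)\Rrightarrow(n\eta a);(na\varepsilon)\simeq\id_{na}.
\end{align*}
We show that both triangle composites formed from $u$ and $v$ are invertible.

For the first, interchange gives $c_a;d;c_a\simeq(\eta an);c_{aba};(na\varepsilon)$. Under this identification, the composite $c_a\Rrightarrow c_a;d;c_a\Rrightarrow c_a$ becomes
\[
(\eta an);(a\varepsilon n);c_a
\overset{c_{a\varepsilon}}{\Rrightarrow}
(\eta an);c_{aba};(na\varepsilon)
\overset{c_{\eta a}}{\Rrightarrow}
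c_a;(n\eta a);(na\varepsilon).
\]
Here we use that $c_{a\varepsilon}$ is $ac_\varepsilon$ pasted with an interchange equivalence, and likewise for $c_{\eta a}$ and $c_\eta a$. The displayed composite is $c_{(\eta a);(a\varepsilon)}$. It is invertible because $(\eta a);(a\varepsilon)\simeq\id_a$.

For the second, taking mates along $Fa\dashv Fb$ and $Ga\dashv Gb$ is an equivalence from the $\omega$-category of 2-cells $na\Rightarrow an$ to that of 2-cells $bn\Rightarrow nb$. It takes $d$ to $c_b$. It takes $d;c_a;d$ to
\[
(b\eta n);(bac_b);(bc_ab);(c_bab);(n\varepsilon b)\simeq(b\eta n);c_{bab};(n\varepsilon b).
\]
In this word, $u$ creates the last two of the three $c$'s by means of $c_\varepsilon$, and $v$ removes the first two by means of $c_\eta$. So the mate of $d\Rrightarrow d;c_a;d\Rrightarrow d$ is
\[
(b\eta n);(\varepsilon bn);c_b
\overset{c_{\varepsilon b}}{\Rrightarrow}
(b\eta n);c_{bab};(n\varepsilon b)
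\overset{c_{b\eta}}{\Rrightarrow}
c_b;(nb\eta);(n\varepsilon b).
\]
This is $c_{(b\eta);(\varepsilon b)}$, which is invertible because $(b\eta);(\varepsilon b)\simeq\id_b$.

In any 2-category, a unit and counit whose two triangle composites are invertible can be adjusted to form an adjunction. Applying this in the homotopy 2-category of the 2-core of the relevant hom of $Z$ gives $c_a\dashv d$.
\end{proof}

\begin{thebibliography}{HHLN23}

\bibitem[AGH24]{AGH} F.~Abell\'an, A.~Gagna and R.~Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, arXiv:2404.03971.

\bibitem[BFN10]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Cam23a]{Campion:pasting} T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.

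\bibitem[Cam23b]{Campion:Gray} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.

\bibitem[CM23]{CM} T.~Campion and Y.~Maehara, \emph{A model-independent Gray tensor product for $(\infty,2)$-categories}, arXiv:2304.05965.

\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem[GR17]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[Gra74]{Gray} J.~W.~Gray, \emph{Formal category theory: adjointness for 2-categories}, Lecture Notes in Math. 391, Springer, 1974.

\bibitem[Hau21]{Haugseng} R.~Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, Higher Structures 5 (2021).

\bibitem[HHLN23]{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Lax monoidal adjunctions, two-variable fibrations and the calculus of mates}, Proc. Lond. Math. Soc. 127 (2023).

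\bibitem[Hei26]{Heine} H.~Heine, \emph{Stable homotopy theory of higher categories}, arXiv:2605.05195.

\bibitem[Hin20]{Hinich} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[JFS17]{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017).

\bibitem[KN26]{KN} S.~Keidar and L.~Neuhauser, \emph{The Gray product of $(\infty,n)$-categories via lax grids}, arXiv:2606.27574.

\bibitem[Lou24]{Loubaton:theory} F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.

\bibitem[Lou25]{Loubaton:effectivity} F.~Loubaton, \emph{Effectivity of generalized double $\infty$-categories}, arXiv:2503.19242.

\bibitem[LR25]{LR} F.~Loubaton and J.~Ruit, \emph{On the squares functor and the Gaitsgory--Rozenblyum conjectures}, arXiv:2507.07807.

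\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mae21]{Maehara} Y.~Maehara, \emph{The Gray tensor product for 2-quasi-categories}, Adv. Math. 377 (2021).

\bibitem[Mas26]{Masuda} N.~Masuda, \emph{The algebra of categorical spectra}, arXiv:2605.03114.

\bibitem[Rui24]{Ruit} J.~Ruit, \emph{Homotopy coherent companionships and conjunctions}, arXiv:2408.14335.

\bibitem[Ste04]{Steiner} R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004).

\bibitem[Ver08]{Verity} D.~Verity, \emph{Weak complicial sets I. Basic homotopy theory}, Adv. Math. 219 (2008).

\end{thebibliography}

\end{document}
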